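# Symplectic capacities jump on smooth families of balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cieliebak, Hofer, Latschev and Schlenk asked whether symplectic capacities are continuous on smooth families of smoothly bounded domains. Zehmisch and Ziltener found particular capacities that are not. We show that in dimension $2n\ge 6$ no capacity is continuous: there is a single smooth increasing family of smoothly embedded balls in $\mathbb R^{2n}$ on which every symplectic capacity jumps, by arbitrarily large factors. In $\mathbb R^4$ the same holds for every capacity dominated by the displacement energy, including the Gromov width, the Hofer–Zehnder capacity and the spherical capacity.

## 1. Introduction

Let $B(R)\subset\mathbb R^{2n}$ be the open ball $\{\pi|x|^2<R\}$, and let $Z(R)=B^2(R)\times\mathbb R^{2n-2}$. Write $X\to Y$ if some symplectomorphism of $\mathbb R^{2n}$ maps $X$ into $Y$. Following [CHLS], a *capacity* assigns a number $c(U)\in[0,\infty]$ to each open set $U\subset\mathbb R^{2n}$ so that

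- $c(U)\le c(V)$ if $U\to V$;
- $c(\lambda U)=\lambda^2c(U)$ for $\lambda>0$;
- $0<c(B(1))$ and $c(Z(1))<\infty$.

Every capacity defined on all symplectic $2n$-manifolds restricts to a capacity in this sense.

The *displacement energy* $e(Y)$ of a compact set $Y$ is the infimum of $\int_0^1(\max H_t-\min H_t)\,dt$ over compactly supported Hamiltonians whose time-one map disjoins $Y$ from itself. For an open set one takes the supremum over its compact subsets.

Problem 7 of [CHLS], posed for domains in $\mathbb R^{2n}$, asks: *are capacities continuous on all smooth families of domains bounded by smooth hypersurfaces?*

### Previous results

Continuity holds at a boundary of restricted contact type. Without this assumption the Hofer–Zehnder capacity can fail to be Lipschitz; see [CHLS] for both facts. The following discontinuities were known.

- Zehmisch and Ziltener [ZZ] proved that the spherical capacity is discontinuous on a family of ellipsoidal shells in $\mathbb R^{2n}$, $n\ge2$. They also showed that Latschev's shell capacities are discontinuous on spherical shells, and on domains with connected boundary in $\mathbb CP^n$ and in a blow-up. Their Euclidean examples rely on the boundary being disconnected.
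- Bimmermann [Bim] showed that the $\pi_1$-sensitive Hofer–Zehnder capacity of magnetic disc bundles over hyperbolic surfaces jumps at the Mañé critical value.

I know of no earlier example in $\mathbb R^{2n}$ with connected boundary. I also know of none for the Gromov width, the ordinary Hofer–Zehnder capacity, the Ekeland–Hofer capacities or the displacement energy.

### New results

A *smooth ball* is the image of a smooth embedding of the closed $2n$-dimensional unit ball.

**Theorem A.** *Let $n\ge2$ and $\varepsilon>0$. There is a smooth ball $W\subset\mathbb R^{2n}$ such that:*

1. *$B(1)\to U$ for every neighbourhood $U$ of $W$;*
2. *$e(Y)\le\varepsilon$ for every compact $Y\subset\operatorname{int}W$;*
3. *if $n\ge3$, then $Y\to Z(\varepsilon)$ for every compact $Y\subset\operatorname{int}W$.*

Call a capacity $c$ *dominated* if there is a constant $M$ with $c(U)\le M\,e(\overline U)$ for all bounded open sets $U$.

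**Theorem B.** *For each $n\ge 2$ there is a diffeomorphism $\Phi$ of $\mathbb R^{2n}$ such that the domains $U_t=\Phi(\{|x|<t\})$ have the following property. Let $c$ be any capacity if $n\geq3$, and any dominated capacity if $n=2$. Then*
$$
\frac{\lim_{t\downarrow m}c(U_t)}{\lim_{t\uparrow m}c(U_t)}\longrightarrow\infty\qquad(m\in\mathbb N,\ m\to\infty).
$$
*In particular, $t\mapsto c(U_t)$ is discontinuous at all large integers.*

The displacement energy is dominated. By the energy–capacity inequalities, so are the Gromov width, the Hofer–Zehnder capacity, the spectral capacities and the first Ekeland–Hofer capacity [Ho], [HZ], [CHLS, §2].

The spherical capacity of [ZZ] is dominated as well, and hence so are the smaller shell capacities. To see this in dimension four, we use Chekanov's theorem [Ch2] in the following form: a closed Lagrangian submanifold of $\mathbb R^{2n}$ whose group of Liouville periods is $R\mathbb Z$ has displacement energy at least $R$. The sphere $\partial B^4(R)$ contains a Lagrangian torus with period group $\frac R2\mathbb Z$. A symplectic embedding of a neighbourhood of the sphere preserves these periods, because $H^1(S^3)=0$. So $M=2$ works.

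Thus, in every dimension $2n\ge4$, Theorem B strengthens the main theorem of [ZZ] from shells to balls, and from one capacity to a large class. A second example covers further capacities in dimension four. Let $\mathbb T=\{\pi|z|^2=\pi|w|^2=1\}\subset\mathbb C^2$.

**Theorem C.** *For every $\varepsilon>0$ there is a compact smooth domain $V\subset\mathbb C^2$, diffeomorphic to $T^2\times D^2$, such that $\mathbb T\subset V$ and $Y\to Z(\varepsilon)$ for every compact $Y\subset\operatorname{int}V$. Consequently, every capacity that is bounded away from zero on the neighbourhoods of $\mathbb T$ is discontinuous on some smooth family with connected boundary.*

This applies to the cylindrical capacity $\inf\{R:U\to Z(R)\}$, which is at least $e(\mathbb T)\ge1$ when $U\supset\mathbb T$. It also applies to all Ekeland–Hofer capacities, since the first and smallest of them is positive on product tori [EH], [Ch1].

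I do not settle whether *every* capacity on $\mathbb R^4$ is discontinuous. On $\mathbb R^2$, area is a continuous capacity.

### The idea

Let $C\subset\mathbb R^2$ be a chain of $N$ rectangles of area one, joined by segments. Every neighbourhood of $C\times C$ contains a symplectic ball of capacity $N$. Away from the Lagrangian squares (segment)$\times$(segment), however, $C\times C$ can be displaced with energy independent of $N$.

We thicken $C\times C$ to a smooth ball whose boundary touches these squares along many annuli, alternately from opposite sides. The closed ball still contains the squares. Its interior does not, and we show that it retains none of their rigidity.

The use of discs joined by thin channels, and of suspension to turn displacement into an embedding, comes from Lalonde and McDuff [LM]. That removing Lagrangian pieces can make a domain symplectically small is Biran's barrier phenomenon [Bir]; see also [SSVZ], [OS]. Lemma 1 is inspired by the flexibility of non-Lagrangian submanifolds found by Laudenbach and Sikorav [LS], Polterovich [Po] and Usher [Us]. No result from these papers is used in the proofs.

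**Conventions.** We use $\omega=\sum dq_i\wedge dp_i$ and $\iota_{X_H}\omega=dH$, so that $\dot q=\partial_pH$ and $\dot p=-\partial_qH$. The flow of $H$ is $\phi_H^t$. All norms are Euclidean.

## 2. The domain

Write points of $\mathbb R^{2n}$ as $(q,p,z)\in\mathbb R^2\times\mathbb R^2\times\mathbb R^{2n-4}$. Fix an integer $N\ge1$ and put
$$L=11N,\qquad \eta=\frac1{2L}.$$
We construct $W$ satisfying Theorem A with $B(N)$ in place of $B(1)$ and $10^4$ in place of $\varepsilon$. Taking $N\ge10^4/\varepsilon$ and rescaling by $N^{-1/2}$ then proves the theorem.

### A periodic function

Choose a smooth function on $[0,1]$ that is symmetric about $\frac12$, equals $100x$ on $[0,\frac14]$, and takes values in $[25,50]$ on $[\frac14,\frac34]$. Extend it to an odd $2$-periodic function. The extension is smooth and has a periodic primitive $g$ with $|g|\le25$.

Set $f(q)=g(q_1)+g(q_2)$. For $j\in\mathbb Z^2$ let
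$$D_j=\{|q-j|\le\tfrac15\},\qquad S_j=\operatorname{diag}\big((-1)^{j_1},(-1)^{j_2}\big).$$
Then
$$
|f|\le50,\qquad \nabla f(q)=100\,S_j(q-j)\ \text{ on }D_j,\qquad |\nabla f|\ge20\ \text{ off }\textstyle\bigcup_jD_j. \tag{1}
$$
For the last inequality, note that the linear formula holds whenever both coordinates of $q$ are within $\frac14$ of integers. Otherwise $|\nabla f|\ge25$.

Put
$$p_*=(-4,0),\qquad o_j=j+\tfrac1{100}S_jp_*,\qquad r_j(q)=100\,|q-o_j|.$$
The disc $\{r_j\le7\}$ lies in the interior of $D_j$, and
$$|\nabla f(q)-p_*|=r_j(q)\quad\text{for }q\in D_j. \tag{2}$$

### A bundle of discs

Let $\rho_i=1+i/L$ for $0\le i\le 6L$. In each interval $(\rho_{i-1},\rho_i)$ choose disjoint closed intervals $I_i^+$ and $I_i^-$ of positive length. Choose a smooth function $\kappa:\mathbb R\to[-1,1]$, supported in $(1,7)$, with $\kappa=\pm1$ on every $I_i^\pm$.

Let $\tau_j(q)$ be the unit vector obtained by rotating $(q-o_j)/|q-o_j|$ through $+\pi/2$. Define a smooth map $a:\mathbb R^2\to\mathbb R^2$ by
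$$a(q)=\eta\,\kappa(r_j(q))\,\tau_j(q)\ \text{ on }D_j,\qquad a=0\ \text{ elsewhere}.$$
Choose a smooth function $b:\mathbb R^2\to[\eta,2]$ with $b=\eta$ on every $D_j$ and $b(q)=2$ when $\operatorname{dist}(q,\mathbb Z^2)\ge\frac14$.

### The ball

Choose a smooth convex nondecreasing function $\mu:\mathbb R\to[0,\infty)$ with $\mu=0$ on $(-\infty,2N]$ and $\mu(3N)=1$. The set
$$E=\{(q,y,z):\ |y|^2+\mu(|(q,z)|)\le1\}$$
is a compact convex body with smooth boundary, hence a smooth ball. Let $W$ be its image under the diffeomorphism
$$(q,y,z)\longmapsto(q,\ a(q)+b(q)y,\ z).$$
Then $W$ is a smooth ball, and
$$W\supset\{(q,p,z):\ |(q,z)|\le2N,\ |p-a(q)|\le b(q)\}. \tag{3}$$

Let $Q=[-3N-\frac12,3N+\frac12]^2$. Each $D_j$ is either contained in $Q$ or disjoint from it. For $0<\nu<1$ put
$$A_\nu=\{(q,p):\ q\in Q,\ |p-a(q)|\le\nu\, b(q)\}\subset\mathbb R^4 .$$
In the interior of $E$ we have $|y|<1$. So every compact $Y\subset\operatorname{int}W$ satisfies
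$$Y\subset A_\nu\times\{|z|\le3N\}\quad\text{for some }\nu<1. \tag{4}$$
On $A_\nu$ we have
$$|q|\le5N,\qquad |p|\le2,\qquad\text{and}\qquad |p|\le 1/L\ \text{ if }q\in\textstyle\bigcup_jD_j. \tag{5}$$

## 3. Proof of Theorem A(1)

Let
$$C=\big([0,N]\times\{0\}\big)\cup\bigcup_{m=0}^{N-1}[m+\tfrac14,m+\tfrac34]\times[-1,1].$$
This is a compact contractible polyhedron of area $N$. Regard $C\times C$ as the set of $(q,p)$ with $(q_1,p_1)\in C$ and $(q_2,p_2)\in C$.

Every such point satisfies $|p-a(q)|\le b(q)$. If $p=0$, this follows from $|a|\le\eta\le b$. If $p\ne0$, some $q_i$ is at distance at least $\frac14$ from $\mathbb Z$. Then $a(q)=0$ and $b(q)=2$, while $|p|\le\sqrt2$.

Since $2N^2+N/\pi\le4N^2$, it follows from (3) that
$$C\times C\times\overline{B^{2n-4}(N)}\subset W.$$
The last factor is absent when $n=2$.

Let $U$ be a neighbourhood of $W$. By compactness, a sufficiently thin regular neighbourhood $\Delta$ of $C$, with rounded corners, satisfies $\Delta\times\Delta\times B^{2n-4}(N)\subset U$. The set $\Delta$ is a smooth disc of area greater than $N$. By Moser's argument there is an area- and orientation-preserving diffeomorphism $\psi$ of the plane with $\psi(B^2(N))\subset\Delta$. Then $\psi\times\psi\times\mathrm{id}$ maps $B^{2n}(N)$ into $U$. ∎

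## 4. Moving the interior with bounded energy

Fix $\nu<1$ and write $A=A_\nu$. Choose a smooth function $k:[0,\infty)\to\mathbb R$ with
$$0\le k'\le1,\qquad k'=0\text{ on }[0,1],\qquad k'=1\text{ on }[2,6],\qquad k=0\text{ on }[7,\infty).$$
Put $H(p)=L\,k(|p-p_*|)$. The flows of $H$ and of $-f$ on $\mathbb R^4$ are
$$\phi^t_H(q,p)=(q+t\nabla H(p),\,p),\qquad \sigma_t(q,p)=(q,\,p+t\nabla f(q)).$$

We have $|\nabla H|\le L$ everywhere, with equality when $|p|\le2$. A point of $\phi_H^1\sigma_1(A)$ with $|p|\le 2$ therefore has $|q|\ge L-5N=6N$. By (5),
$$\phi_H^1\sigma_1(A)\cap A=\emptyset. \tag{6}$$

The function $f$ is bounded independently of $N$, but $H$ is not. The next lemma lets us cancel almost all of $H$ without changing the motion of the set $A$.

**Lemma 1.** *There is a compactly supported smooth function $G$ on $\mathbb R^4$ such that $\phi_G^t(A)=A$ for all $t$, and*
$$|H\circ\sigma_1-G|\le2\quad\text{on }A.$$

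*Proof.* **Step 1: angular momentum.** For $j\in\mathbb Z^2\cap Q$ let
$$h_j(q,p)=(q-o_j)_1\,p_2-(q-o_j)_2\,p_1=|q-o_j|\,\langle p,\tau_j(q)\rangle .$$
Its flow rotates $q-o_j$ and $p$ simultaneously. This flow preserves $r_j$, $h_j$ and the set
$$A\cap\{r_j\le7\}=\{r_j\le7,\ |p-\eta\kappa(r_j)\tau_j|\le\nu\eta\}.$$
At a point of $A$ with $r_j\in I_i^\pm$ we have $\pm\langle p,\tau_j\rangle\ge(1-\nu)\eta$ and $|q-o_j|\ge\frac1{100}$. Hence
$$\pm h_j\ge\delta\ \text{ on }A\cap\{r_j\in I_i^\pm\},\qquad\text{where }\delta=\frac{(1-\nu)\eta}{100}>0. \tag{7}$$
This is where we need $\nu<1$.

**Step 2: definition of $G$.** Choose a smooth function $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,-\delta]$ and $\chi=1$ on $[\delta,\infty)$. Choose smooth functions $\ell_i^\pm:\mathbb R\to[0,1]$ that equal $1$ to the left of $I_i^\pm$ and $0$ to its right. Set
$$\Gamma_i(r,h)=\chi(h)\,\ell_i^-(r)+(1-\chi(h))\,\ell_i^+(r),$$
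$$\Gamma=L\sum_{i=1}^{6L}\big(k(\rho_{i-1})-k(\rho_i)\big)\,\Gamma_i .$$

Each $\Gamma_i$ takes values in $[0,1]$. It equals $1$ for $r\le\rho_{i-1}$ and $0$ for $r\ge\rho_i$. By telescoping, $\Gamma(r,h)=Lk(r)$ for $0\le r\le1$ and for $r\ge7$. For $r\in[\rho_{i-1},\rho_i]$, both $\Gamma(r,h)$ and $Lk(r)$ lie in the interval $[Lk(\rho_{i-1}),Lk(\rho_i)]$, which has length at most $1$. Therefore
$$|\Gamma(r,h)-Lk(r)|\le1\quad\text{for all }r\ge0\text{ and all }h. \tag{8}$$

Define $G=\Gamma(r_j,h_j)$ on $\{r_j\le7\}$ for each $j\in\mathbb Z^2\cap Q$, and $G=0$ elsewhere. This function is smooth, since $\Gamma$ is constant for $r\le1$ and vanishes near $r=7$. To make its support compact, multiply it by a cutoff in $p$ that equals $1$ for $|p|\le3$. This does not change $G$ near $A$.

**Step 3: invariance.** We have
$$\partial_r\Gamma_i=\chi(h)\,(\ell_i^-)'(r)+(1-\chi(h))\,(\ell_i^+)'(r).$$
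Evaluate this at $(r_j(x),h_j(x))$ for $x\in A\cap\{r_j\le7\}$. If $(\ell_i^-)'\ne0$, then $r_j\in I_i^-$, so $\chi(h_j)=0$ by (7). If $(\ell_i^+)'\neq0$, then $r_j\in I_i^+$, so $\chi(h_j)=1$. Both terms therefore vanish, and
$$X_G=\partial_h\Gamma(r_j,h_j)\,X_{h_j}\quad\text{at every point of }A\cap\{r_j\le7\}.$$

The orbits of $h_j$ through such points stay in $A\cap\{r_j\le7\}$, and the coefficient $\partial_h\Gamma(r_j,h_j)$ is constant along them. So the trajectory of $G$ through such a point runs along its $h_j$-orbit at constant speed. At all other points of $A$ we have $X_G=0$. Hence $\phi_G^t(A)=A$ for all $t$.

**Step 4: the estimate.** Let $(q,p)\in A$. Then
$$H\circ\sigma_1(q,p)=L\,k(|p+\nabla f(q)-p_*|).$$
If $q\notin\bigcup_jD_j$, the argument of $k$ is at least $20-2-4>7$ by (1) and (5). Then $H\circ\sigma_1$ and $G$ both vanish.

If $q\in D_j$, then (2), (5) and $|k'|\le1$ give
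$$|H\circ\sigma_1(q,p)-Lk(r_j(q))|\le L|p|\le1 .$$
Together with (8), this proves the estimate. ∎

Choose smooth functions $\alpha,\beta:[0,1]\to[0,1]$ with $|\alpha'|,|\beta'|\le4$ such that

- $\alpha=0$ near $0$ and near $1$, and $\alpha=1$ on $[\frac13,\frac23]$;
- $\beta=0$ on $[0,\frac13]$, and $\beta=1$ on $[\frac23,1]$.

Define
$$\theta_s=\phi_H^{\beta(s)}\circ\sigma_{\alpha(s)}\circ\phi_G^{-\beta(s)},\qquad s\in[0,1].$$
Then $\theta_0=\mathrm{id}$, and Lemma 1 gives
$$\theta_s(A)=\phi_H^{\beta(s)}\sigma_{\alpha(s)}(A). \tag{9}$$

The isotopy $\theta_s$ is generated by
$$J_s=\beta'H-\alpha'\,f\circ\phi_H^{-\beta}-\beta'\,G\circ\sigma_{-\alpha}\circ\phi_H^{-\beta},$$
which vanishes for $s$ near $0$ and near $1$. For $x\in A$ put $x'=\phi_G^{-\beta(s)}(x)$, which again lies in $A$. Since $H$ and $f$ are preserved by their own flows,
$$J_s(\theta_s x)=\beta'(s)\big(H(\sigma_{\alpha(s)}x')-G(x')\big)-\alpha'(s)f(x').$$
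Where $\beta'\ne0$ we have $\alpha=1$ and $\alpha'=0$, so this has absolute value at most $4\cdot2$. Elsewhere it has absolute value at most $4\cdot50$. Thus
$$|J_s|\le200\quad\text{on }\theta_s(A). \tag{10}$$

**Proof of Theorem A(2).** Let $Y\subset\operatorname{int}W$ be compact, and choose $\nu$ as in (4). By (6) and (9), the map $\theta_{2/3}\times\mathrm{id}$ displaces $Y$.

Regard $J$ as a function on $[0,\frac23]\times\mathbb R^{2n}$. Multiply it by a compactly supported cutoff with values in $[0,1]$ that equals $1$ near the compact set
$$\{(s,(\theta_s\times\mathrm{id})(y)):\ s\in[0,\tfrac23],\ y\in Y\}.$$
By (10), the cutoff can be chosen with support in $\{|J|<201\}$. The new Hamiltonian moves $Y$ in the same way as $J$. Hence $e(Y)\le\frac23\cdot402<10^4$. ∎

## 5. Proof of Theorem A(3)

We keep the notation of Section 4.

**Lemma 2.** *In $\mathbb R^4\times\mathbb R^2$ we have $A\times(\mathbb R\times[-1,1])\to Z(10^4)$.*

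*Proof.* **Step 1: coordinates in which $\theta_1(A)$ is a translate of $A$.** On the disc $\{|p|\le2\}$ we have $|p_2|\le2\le p_1+4$, and hence $\partial_{p_1}|p-p_*|\ge1/\sqrt2$. Choose a smooth function $u_1\ge\frac12$ on $\mathbb R^2$ that agrees with $\partial_{p_1}|p-p_*|$ near this disc. Put
$$u(p)=\sqrt{16+p_2^2}+\int_0^{p_1}u_1(y,p_2)\,dy .$$
Then $u=|p-p_*|$ near the disc. Since $\partial_1u\ge\frac12$, the map $p\mapsto(u(p),p_2)$ is a diffeomorphism of $\mathbb R^2$.

Define
$$\xi=\frac{q_1}{L\,\partial_1u},\qquad \xi^*=Lu,\qquad \zeta=q_2-q_1\frac{\partial_2u}{\partial_1u},\qquad\zeta^*=p_2 .$$
These four functions define a diffeomorphism of $\mathbb R^4$, and
$$\xi\,d\xi^*+\zeta\,d\zeta^*=q_1\,dp_1+q_2\,dp_2 .$$
So they are global Darboux coordinates.

The symplectomorphism $T(q,p)=(q+L\nabla u(p),p)$ satisfies $\xi\circ T=\xi+1$. It agrees with $\phi_H^1$ on $\{|p|\le2\}\supset A$. By (9), therefore,
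$$\theta_1(A)=T(A).$$
By (5) and (9), we have $|q|\le5N+L\le2L$ on $\theta_s(A)$. Hence
$$|\xi|\le4\quad\text{on }\theta_s(A). \tag{11}$$

**Step 2: iteration.** The symplectomorphism $P=T^{-1}\circ\theta_1$ satisfies $P(A)=A$. For $m\in\mathbb Z$ and $s\in[0,1]$ put
$$\Theta_{m+s}=T^m\circ\theta_s\circ P^m,\qquad K_{m+s}=J_s\circ T^{-m}.$$
We have $T^m\theta_1P^m=T^{m+1}P^{m+1}$, and $\theta_s$ is stationary near $s=0$ and $s=1$. So $(\Theta_t)_{t\in\mathbb R}$ is a well-defined smooth isotopy, generated by $K_t$.

Moreover $\Theta_{m+s}(A)=T^m\theta_s(A)$. From (10) and (11) we obtain, for all $t\in\mathbb R$,
$$|K_t|\le200\quad\text{and}\quad|\xi-t|\le5\qquad\text{on }\Theta_t(A). \tag{12}$$

**Step 3: suspension.** Give $\mathbb R^4\times\mathbb R^2$ the form $\omega+dt\wedge dv$, and define the diffeomorphism
$$\Psi(x,t,v)=\big(\Theta_t(x),\ t,\ v-K_t(\Theta_tx)\big).$$
The pullback of $\omega$ under $(x,t)\mapsto\Theta_t(x)$ is $\omega+dt\wedge d(K_t\circ\Theta_t)$. Hence $\Psi$ is symplectic. By (12),
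$$\Psi\big(A\times\mathbb R\times[-1,1]\big)\subset\{|t-\xi|\le5,\ |v|\le201\}.$$

The three pairs
$$(t-\xi,\ v),\qquad(\xi,\ \xi^*+v),\qquad(\zeta,\ \zeta^*)$$
are global Darboux coordinates on $\mathbb R^6$. In these coordinates the set on the right is the product of a rectangle of area $4020$ with $\mathbb R^4$. A linear symplectic map takes the rectangle to a square. The circumscribed disc of that square has area $2010\pi<10^4$. ∎

Now let $n\ge3$ and let $Y\subset\operatorname{int}W$ be compact. By (4), a linear symplectic map in the first coordinate plane of the $z$-factor takes $Y$ into
$$A_\nu\times(\mathbb R\times[-1,1])\times\mathbb R^{2n-6}.$$
Lemma 2 gives $Y\to Z(10^4)$. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

For each integer $m\ge1$, take the ball of Theorem A with $\varepsilon=1/m$. Translate it so that its interior contains the origin, and dilate it by a factor $\lambda_m$. Call the result $W_m$. Choose the factors inductively so that
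$$\operatorname{int}W_{m+1}\supset W_m\cup\{|x|\le m\}.$$

We use the disc theorem [Pa]: two orientation-preserving embeddings of a closed ball into a connected oriented boundaryless manifold of the same dimension differ by a compactly supported diffeomorphism. Applied in $\operatorname{int}W_{m+1}$, it shows that any orientation-preserving diffeomorphism from $\{|x|\le m\}$ onto $W_m$ extends to one from $\{|x|\le m+1\}$ onto $W_{m+1}$. By induction we obtain a diffeomorphism $\Phi$ of $\mathbb R^{2n}$ with $\Phi(\{|x|\le m\})=W_m$ for all $m$.

For $t>m$, the set $U_t$ is a neighbourhood of $W_m$. By Theorem A(1),
$$c(U_t)\ge\lambda_m^2\,c(B(1)).$$
For $0<t<m$, the set $\overline{U_t}$ is a compact subset of $\operatorname{int}W_m$. Hence
$$0<c(U_t)\le\lambda_m^2\,M/m .$$
If $n\ge3$, this follows from Theorem A(3) with $M=c(Z(1))$. If $n=2$, it follows from Theorem A(2), with $M$ the domination constant of $c$.

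The one-sided limits at $m$ exist by monotonicity. Their ratio is at least $m\,c(B(1))/M$, which tends to infinity. ∎

## 7. Proof of Theorem C

Let $S=\{\pi|z|^2=1\}\subset\mathbb C$, and let $D$ be an open round disc of area $\varepsilon$ centred at a point of $S$. Choose disjoint closed arcs $I^+,I^-\subset S$ of positive length, and put $\gamma^\pm=\overline{S\setminus I^\pm}$. Take $I^-$ so long that $\gamma^-\subset D$.

Contract the plane radially towards the centre of $D$ by a smooth isotopy, keeping fixed a smaller concentric disc that contains $\gamma^-$. This gives an isotopy of the arc $\gamma^+$ into $D$ that fixes $\gamma^+\cap\gamma^-$.

Every smooth isotopy of a compact arc in the plane extends to a compactly supported Hamiltonian isotopy. Indeed, the contraction of its velocity with $\omega$ restricts to an exact form on the arc. So there is a Hamiltonian isotopy $(\psi_s)_{s\in[0,1]}$, generated by compactly supported functions $F_s$, that fixes $\gamma^+\cap\gamma^-$ pointwise and satisfies $\psi_1(\gamma^+)\subset D$.

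For $z\ne0$ let $\hat z\in S$ be the radial projection of $z$. By compactness there is $\eta\in(0,\frac12)$ such that, whenever $|\pi|z|^2-1|\le\eta$:

- if $\hat z\in I^+$, then $z\in D$;
- if $\hat z\in I^-$, then $\psi_1(z)\in D$;
- if $\hat z\notin I^+\cup I^-$, then $\psi_s(z)\in D$ for all $s\in[0,1]$.

Choose a smooth function $\kappa:S\to[-1,1]$ with $\kappa=\pm1$ on $I^\pm$. Put $h=\pi|w|^2-1$ and
$$V=\big\{(z,w):\ z\neq0,\ (\pi|z|^2-1)^2+(h-\eta\,\kappa(\hat z))^2\le\eta^2\big\}.$$
Action-angle coordinates show that $V$ is a smooth domain diffeomorphic to $T^2\times D^2$. It contains $\mathbb T$, because $|\kappa|\le1$.

Let $Y\subset\operatorname{int}V$ be compact. There is $\delta>0$ with $\pm h\ge\delta$ on $Y\cap\{\hat z\in I^\pm\}$. Choose a smooth function $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,-\delta]$ and $\chi=0$ on $[\delta,\infty)$. Consider the Hamiltonian
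$$\chi(h)\,F_{s\chi(h)}(z),\qquad s\in[0,1].$$
Its flow preserves $h$ and exists for all $s\in[0,1]$. The $z$-component of its time-one map is $\psi_{\chi(h)}(z)$. By the three conditions above, this map takes $Y$ into $D\times\mathbb C$. Hence $Y\to Z(\varepsilon)$.

Finally, suppose that $c(U)\ge c_0>0$ for all open $U\supset\mathbb T$. Choose $\varepsilon$ with $\varepsilon\,c(Z(1))<c_0$. A collar of $\partial V$ gives a smooth family of domains $V_t$ with $\overline{V_t}\subset\operatorname{int}V$ for $t<0$ and $V\subset V_t$ for $t>0$. Then $c(V_t)\le\varepsilon\,c(Z(1))$ for $t<0$, while $c(V_t)\ge c_0$ for $t>0$. ∎
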